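\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\ho}{H}

\begin{document}

\title{{\Large{\bf A short proof of the bounds\\ on absolute root separation}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bugeaud, Dujella, Fang, Pejkovi\'c and Salvy proved three lower bounds for
the gap between the absolute values of two roots of an integer polynomial,
according to how many of the two roots are real. We deduce all three, with
explicit constants, from the fact that one product is a nonzero integer. The
proof is self-contained and needs no auxiliary polynomial equation and no
case distinction on the size of the roots. We also show that the bound for
two nonreal roots has the optimal exponent in degree~4.
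\end{abstract}

\section{Absolute separation and its known bounds}

Let $P\in\Z[X]$ have degree $d$, and let $\ho(P)$ be its \emph{height}, the
largest modulus of a coefficient. The \emph{absolute separation} of $P$ is
the least nonzero value of
\[\bigl||\alpha|-|\beta|\bigr|,\qquad P(\alpha)=P(\beta)=0.\]
It tells how accurately the roots must be computed in order to sort them by
size, as one does to find the dominant terms of a linear recurrence.

Distinct roots satisfy $|\alpha-\beta|\gg\ho(P)^{-(d-1)}$, an inequality that
goes back to Mahler~\cite{Mahler}. (Implied constants depend on $d$ alone.)
From it, Gourdon and Salvy~\cite{GS} derived a bound on the absolute
separation with exponent $-d(d^2+2d-1)/2$. After several improvements,
beginning with Dubickas and Sha~\cite{DS}, the following exponents were
obtained by Bugeaud, Dujella, Fang, Pejkovi\'c and
Salvy~\cite[Thm.~1]{BDFPS}. Their statement has an unspecified constant
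depending on~$d$, which our proof makes explicit.

\begin{theorem}\label{thm:main}
If $\alpha$ and $\beta$ are roots of a polynomial $P\in\Z[X]$ of degree $d$
and $|\alpha|\neq|\beta|$, then
\[\bigl||\alpha|-|\beta|\bigr|\ge\bigl(2^{d/2}\,d\,\ho(P)\bigr)^{-E},\]
where
\begin{enumerate}
\item $E=d-1$ when both roots are real;
\item $E=2(d-1)(d-2)$ when exactly one is real;
\item $E=(d-1)(d-2)(d-3)/2$ when both are nonreal.
\end{enumerate}
\end{theorem}

The polynomial may be reducible and may have multiple roots.

The only earlier proof of parts 2 and 3 that we know of is that
of~\cite{BDFPS}. In each case it builds an auxiliary polynomial, controls its
coefficients by a quantitative form of the theorem on symmetric functions,
and applies Cauchy's root bound. This estimates $|\alpha|^2-|\beta|^2$. To
remove the factor $|\alpha|+|\beta|$, it then distinguishes small from large
roots and runs the argument again on the reciprocal polynomial.

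None of these steps is needed here. We evaluate a binomial at all tuples of
roots and multiply the nonzero values. With the right power of the leading
coefficient this is a nonzero integer, and the triangle inequality, applied
to each factor, gives the theorem. The factor $|\alpha|+|\beta|$ is absorbed
along the way.

The ingredients have a history. The binomials, and the restriction to tuples
of distinct indices that accounts for the exponents, come from~\cite{BDFPS}.
Estimating an integer product factor by factor in terms of the Mahler measure
is the classical proof of Liouville's inequality;
see~\cite{Guting} and~\cite[Ch.~3]{Waldschmidt}. It is applied to the
discriminant in~\cite{Evertse}. In~\cite{BDPS} it is applied to a resultant,
which proves part~1 for separable polynomials without opposite roots. What we
add is a form of this argument that covers all three parts at once, for
every~$P$, with no loss in the exponents.

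The whole proof is in Section~\ref{sec:general}, up to the end of
\S\ref{sec:cc}. The rest of the note consists of two complements: gaps
between real or imaginary parts (\S\ref{sec:parts}), and the optimality of
part~3 in degree~4 (Section~\ref{sec:low}).

\section{General bounds from products of roots}\label{sec:general}

Throughout, $H=\ho(P)$ and
\[P(X)=\sum_{j=0}^d a_jX^j=a_d\prod_{i=1}^d(X-\alpha_i).\]
We put $m(z)=\max(1,|z|)$ and write $M=|a_d|\prod_i m(\alpha_i)$ for the
Mahler measure of~$P$.

The first proposition joins two classical facts, Kronecker's integrality
lemma and a weak form of Landau's inequality. One matrix proves both. (For
the use of compound matrices to bound products of roots,
see~\cite{Moussa}.)

\begin{proposition}[Products of roots]\label{prop:roots}
For every $I\subseteq\{1,\dots,d\}$, the number $a_d\prod_{i\in I}\alpha_i$
is an algebraic integer of modulus at most $dH$. In particular, $M\le dH$.
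\end{proposition}

\begin{proof}
We may assume $r=|I|\ge1$. The companion matrix $C$ of $P$ has eigenvalues
$\alpha_1,\dots,\alpha_d$, so, as one sees by triangularizing $C$, our number
is an eigenvalue of $a_d\bigwedge^rC$. Now $C$ sends each basis vector to the
next, except the last, which it sends to the vector with coordinates
$-a_j/a_d$, $0\le j<d$. Hence every column of $a_d\bigwedge^rC$ has at most
$d$ nonzero entries, each of the form $\pm a_j$. The eigenvalues of such a
matrix are algebraic integers of modulus at most $dH$. For the last claim,
take $I=\{i:|\alpha_i|>1\}$.
\end{proof}

Let $f\in\Z[X_1,\dots,X_k]$ be nonzero, with $k\le d$. Denote by $e_j$ its
degree in $X_j$, by $w$ the sum of the $e_j$, and by $L$ the sum of the
moduli of its coefficients. A \emph{tuple} is a sequence $t=(t_1,\dots,t_k)$
of distinct indices from $\{1,\dots,d\}$. The triangle inequality gives
\[\varphi(t):=\frac{|f(\alpha_{t_1},\dots,\alpha_{t_k})|}
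{L\,m(\alpha_{t_1})^{e_1}\cdots m(\alpha_{t_k})^{e_k}}\le1.\]

\begin{proposition}[Product bound]\label{prop:product}
If $s$ different tuples satisfy $0<\varphi(t)\le\delta$, then
\[\delta^s\ge\bigl(L^dM^w\bigr)^{-\nu},\qquad
\nu=(d-1)(d-2)\cdots(d-k+1).\]
\end{proposition}

\begin{proof}
There are $d\nu$ tuples, and a given index occupies a given position in
exactly $\nu$ of them. Let $T$ be the set of tuples with $\varphi(t)\ne0$,
and put
\[N=w\nu,\qquad A=a_d^N\prod_{t\in T}f(\alpha_{t_1},\dots,\alpha_{t_k})\neq0.\]
When the product is expanded, each $\alpha_i$ has exponent at most $N$ in
each monomial. Such a monomial is a product of $N$ factors
$\prod_{i\in I}\alpha_i$, where $I$ may be empty. So $A$ is an algebraic
integer by Proposition~\ref{prop:roots}. Every automorphism of the splitting
field of $P$ permutes the list $\alpha_1,\dots,\alpha_d$, hence also the
nonzero values of $f$ at tuples, and therefore fixes $A$. Thus $A$ is a
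nonzero rational integer.

The denominators in the definition of $\varphi$ are at least~1, and their
product over all tuples is $L^{d\nu}\prod_im(\alpha_i)^N$. Since
$\varphi\le1$, we get
\[1\le|A|\le L^{d\nu}M^N\prod_{t\in T}\varphi(t)\le L^{d\nu}M^N\delta^s.
\qedhere\]
\end{proof}

To prove Theorem~\ref{thm:main}, set $\delta=\bigl||\alpha|-|\beta|\bigr|$.
In each case we name a binomial $f$, so that $L=2$, and count tuples. We fix
one index for each distinct root and write the roots in place of their
indices.

\subsection{First example: real-real gap}

Take $f=X_1-X_2$ if $\alpha\beta\ge0$, and $f=X_1+X_2$ otherwise. At the two
tuples $(\alpha,\beta)$ and $(\beta,\alpha)$ we have $|f|=\delta$, so
$0<\varphi\le\delta$. Proposition~\ref{prop:product}, with $w=2$ and $s=2$,
gives
\[\delta\ge\bigl(2^{d/2}M\bigr)^{-(d-1)}.\]

\subsection{Real-complex gap}

Say that $\alpha$ is the real root, and take $f=X_1^2-X_2X_3$. At the two
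tuples $(\alpha,\beta,\bar\beta)$ and $(\alpha,\bar\beta,\beta)$ the value of
$f$ is $|\alpha|^2-|\beta|^2$, so
\begin{equation}\label{eq:phi}
0<\varphi=\delta\cdot\frac{|\alpha|+|\beta|}{2\,m(\alpha)^2m(\beta)^2}
\le\delta.
\end{equation}
With $w=4$ and $s=2$, we obtain
\[\delta\ge\bigl(2^{d/4}M\bigr)^{-2(d-1)(d-2)}.\]

\subsection{Complex-complex gap}\label{sec:cc}

Take $f=X_1X_2-X_3X_4$. The roots $\alpha,\bar\alpha,\beta,\bar\beta$ are
distinct, and \eqref{eq:phi} holds at $(\alpha,\bar\alpha,\beta,\bar\beta)$.
Swapping within either conjugate pair, or exchanging the two pairs, leaves
$\varphi$ unchanged and yields eight tuples. With $w=4$ and $s=8$, we obtain
\[\delta\ge\bigl(2^{d/4}M\bigr)^{-(d-1)(d-2)(d-3)/2}.\]
Since $M\le dH$, Theorem~\ref{thm:main} is proved.\qed

\subsection{Gaps between real or imaginary parts}\label{sec:parts}

Proposition~\ref{prop:product} also gives the exponents that~\cite{BDFPS}
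obtains for real and imaginary parts. Let $\delta>0$ now stand for
$|\Re\alpha-\Re\beta|$ in the upper half of the table and for
$|\Im\alpha-\Im\beta|$ in the lower half.

\begin{center}\small
\begin{tabular}{lllcc}
\hline
roots & $f$ & tuple & $w$ & $s$\\
\hline
$\alpha,\beta\in\R$ & $X_1-X_2$ & $(\alpha,\beta)$ & 2 & 2\\
$\alpha\in\R$, $\beta\notin\R$ & $2X_1-X_2-X_3$ &
  $(\alpha,\beta,\bar\beta)$ & 3 & 2\\
$\alpha,\beta\notin\R$ & $X_1+X_2-X_3-X_4$ &
  $(\alpha,\bar\alpha,\beta,\bar\beta)$ & 4 & 8\\
\hline
$\alpha\in\R$ or $\alpha=\bar\beta$ & $X_1-X_2$ &
  $(\beta,\bar\beta)$ & 2 & 2\\
$\alpha,\beta\notin\R$, $\alpha\neq\bar\beta$, $\Re\alpha=0$ &
  $2X_1-X_2+X_3$ & $(\alpha,\beta,\bar\beta)$ & 3 & 2\\
$\alpha,\beta\notin\R$, $\alpha\neq\bar\beta$ & $X_1+X_2-X_3-X_4$ &
  $(\alpha,\bar\beta,\beta,\bar\alpha)$ & 4 & 8\\
\hline
\end{tabular}
\end{center}

At the tuple shown, $|f|$ equals $\delta$ or $2\delta$, so
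$0<\varphi\le\delta$. The other tuples come from the permutations of the
variables that preserve $f$ up to sign, except in the fifth row, where the
second tuple is the complex conjugate of the first. Hence
$\delta\gg H^{-w\nu/s}$. For $w=2,3,4$, the quantity $w\nu/s$ equals $d-1$,
$3(d-1)(d-2)/2$ and $(d-1)(d-2)(d-3)/2$ respectively.

\section{Optimality in low degree}\label{sec:low}

The exponent in Theorem~\ref{thm:main} is optimal in part~1 for every
degree~\cite{BDPS}, and in part~2 for $d=3$~\cite{BDFPS}. The same is true of
part~3 in the first degree where it applies.

\begin{proposition}\label{prop:quartic}
For large $n$, the polynomial
\[P_n(X)=(2n+3)X^4+(n+1)X^3+nX+2n-1\]
has nonreal roots $\alpha,\beta$ with
$0<\bigl||\alpha|-|\beta|\bigr|\ll\ho(P_n)^{-3}$.
\end{proposition}

\begin{proof}
As $n\to\infty$, the polynomial $P_n/n$ tends to
\[2X^4+X^3+X+2=2(X^2-uX+1)(X^2-vX+1),\qquad u,v=\frac{-1\pm\sqrt{33}}4.\]
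Since $|u|,|v|<2$, for large $n$ the roots of $P_n$ form two nonreal pairs
$\alpha,\bar\alpha$ and $\beta,\bar\beta$, with $|\alpha|,|\beta|\to1$,
$\alpha+\bar\alpha\to u$ and $\beta+\bar\beta\to v$. If $\sigma_j$ are the
elementary symmetric functions of $x_1,\dots,x_4$, expansion shows that
\[(x_1x_2-x_3x_4)(x_1x_3-x_2x_4)(x_1x_4-x_2x_3)=\sigma_1^2\sigma_4-\sigma_3^2.\]
At $(\alpha,\bar\alpha,\beta,\bar\beta)$ the right-hand side is
\[\frac{(n+1)^2(2n-1)-n^2(2n+3)}{(2n+3)^3}=-\frac1{\ho(P_n)^3}.\]
On the left, the first factor is $|\alpha|^2-|\beta|^2$. The other two have
product
$|\beta|^2(\alpha^2+\bar\alpha^2)-|\alpha|^2(\beta^2+\bar\beta^2)$, which
tends to $u^2-v^2\ne0$. The claim follows because $|\alpha|+|\beta|\to2$.
\end{proof}

\section{Conclusion}

The three exponents of Theorem~\ref{thm:main} are values of the single
expression $w\nu/s$, which is read off from the partial degrees and the
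symmetries of a binomial. The argument does not lower them. In particular, it
does not decide whether the true exponent grows like $d^3$ or, as the
examples of~\cite{BDFPS} suggest, only like~$d$.

\end{document}
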